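\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathtools,esint}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\G}{\Gamma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\WW}{\mathrm{W}}
\newcommand{\YY}{\mathrm{Y}}
\newcommand{\MW}{\mathrm{MW}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\renewcommand{\div}{\operatorname{div}}
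\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}
\title[The exact regularity threshold on closed hypersurfaces]{$\LL^p$-based Sobolev theory on closed hypersurfaces:\\ the exact regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benavides, Nochetto and Shakipov proved that scalar elliptic equations on a closed hypersurface $\G\subset\R^{d+1}$ are well posed in $\WW^{1,p}$ if $\G$ is $C^1$, and have $\WW^{k,p}$ solutions if $\G$ is $C^{k-1,1}$. We replace the second hypothesis by a necessary and sufficient one. Let $\G$ be Lipschitz with normal in $\VMO$, which includes all $C^1$ hypersurfaces. For every $d\ge2$, $k\ge2$ and $1<p<\infty$, the Laplace--Beltrami problem has full $\LL^p$-based regularity up to order $k$ if and only if the normal is a pointwise multiplier of $\WW^{k-1,p}$. No smallness of the multiplier norm is required. The same condition suffices for general scalar operators when the normal and the diffusion matrix are Dini continuous. Examples show that both implications fail without the $\VMO$ assumption, and that Dini continuity cannot be replaced by continuity.
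\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\G\subset\R^{d+1}$, $d\ge2$, be a closed connected hypersurface that is locally the graph of a Lipschitz function, with outer unit normal $\bnu$. We study the equation
\begin{equation}\label{eq:gen}
Lu:=-\div_\G(\sA\nabla_\G u+u\,\sfb)+\sfc\cdot\nabla_\G u+\sfd u=f
\end{equation}
and its model case, the Laplace--Beltrami problem
\begin{equation}\label{eq:lb}
-\Delta_\G u=f .
\end{equation}
Benavides, Nochetto and Shakipov \cite{BNS} developed an $\LL^p$-based theory for these problems, measuring the smoothness of $\G$ in the classes $C^1$ and $C^{k-1,1}$. We ask how much smoothness is really needed. Our aims are:
\begin{itemize}
\item to characterize, for all $k$ and $p$, the hypersurfaces with $\VMO$ normal on which \eqref{eq:lb} has $\WW^{k,p}$-regularity;
\item to carry the well-posedness and regularity theorems of \cite{BNS} for \eqref{eq:gen} down to this threshold;
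\item to show by examples that the remaining structural hypotheses cannot be dropped.
\end{itemize}

\subsection{Preliminary notation}
Throughout, $1<p<\infty$ and $p^*=p/(p-1)$. The norms of $\LL^p(\R^d)$ and $\WW^{j,p}(\R^d)$ are $\|\cdot\|_p$ and $\|\cdot\|_{j,p}$. A \emph{graph chart} is a parametrization of a relatively open part of $\G$ which, after a rigid motion, has the form $\chi(y)=(y,\phi(y))$, $y\in\cV$, with $\cV\subset\R^d$ open and $\phi$ Lipschitz. We set
\begin{equation}\label{eq:sob}
\WW^{j,p}(\G):=\{u:\ u\circ\chi\in\WW^{j,p}_\loc(\cV)\text{ for every graph chart }\chi\}.
\end{equation}
For $\G$ of class $C^{j-1,1}$ this is the space of \cite[Definition 3.1]{BNS}. The subscript $\#$ indicates mean value zero. We usually write $u$ for $u\circ\chi$.

A bounded function $g$ on $\R^d$ belongs to $\VMO$ if
\begin{equation}\label{eq:delta}
\delta(t):=\sup_{B\text{ a ball of radius}\,\le t}\ \fint_B|g-g_B|\longrightarrow0\qquad(t\to0),
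\end{equation}
where $g_B$ is the mean of $g$ over $B$. A function on $\G$ is in $\VMO$ if it is locally so in graph charts. The space of \emph{multipliers} $\MW^{l,p}$ consists of the functions $g$ on $\R^d$ for which $v\mapsto gv$ is bounded on $\WW^{l,p}(\R^d)$, with the operator norm; thus $\MW^{0,p}=\LL^\infty$. We write $g\in\MW^{l,p}_\loc(\cV)$ if $g\,\WW^{l,p}_\loc(\cV)\subset\WW^{l,p}_\loc(\cV)$. We write $g\in\MW^{l,p}(\G)$ if this holds in some graph chart around each point. Vectors and matrices are treated componentwise.

All coefficients in \eqref{eq:gen} are real and bounded, and $\xi\cdot\sA\xi\ge c|\xi|^2$ for tangential $\xi$ and some $c>0$. The equation is understood weakly:
\[
\langle Lu,v\rangle=\int_\G\sA\nabla_\G u\cdot\nabla_\G v+u\,\sfb\cdot\nabla_\G v+(\sfc\cdot\nabla_\G u)v+\sfd uv .
\]

\subsection{Background}
In \cite[Theorems 1.1 and 1.3]{BNS}, well-posedness in $\WW^{1,p}$ for all $p$ is proved for $\G\in C^1$ and continuous $\sA$. In \cite[Theorems 1.2 and 1.4]{BNS}, $\WW^{k,p}$-regularity is proved for $\G\in C^{k-1,1}$ and $\sA\in C^{k-2,1}$.

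Weaker sufficient conditions of Sobolev type are known. Bonito, Demlow and Nochetto \cite[Lemma 4]{BDN} obtain $\HH^2$-regularity for \eqref{eq:lb} on $\WW^{2,q}$ hypersurfaces with $q>d$. Metrics and coefficients in supercritical Sobolev classes are treated in \cite{ACR,HMT}, and bounded metrics in the critical class $\WW^{1,d}$ in \cite{BLMR}. Under such hypotheses the derivatives of the coefficients act as small perturbations on small balls.

The use of multipliers to measure the smoothness of a boundary or of a change of variables is due to Maz'ya and Shaposhnikova \cite[Chapters 9 and 14]{MS}. Outside the supercritical range, their regularity theorems for boundary value problems assume a small multiplier norm. We show that for $\Delta_\G$ finiteness of this norm is enough, and that it is also necessary.

\subsection{Statement of the main results}
We first record the first-order theory, which supplies the solutions studied afterwards. It follows readily from the flat $\VMO$ theory \cite{AQ,DF} by the localization and duality scheme of \cite{BNS}. Compare \cite{KS} for the sign condition in the Neumann problem.

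\begin{thm}[well-posedness]\label{thm:wp}
Let $\bnu,\sA\in\VMO$.
\begin{enumerate}
\item[(i)] The operator $-\div_\G(\sA\nabla_\G\,\cdot):\WW^{1,p}_\#(\G)\to(\WW^{1,p^*}_\#(\G))'$ is an isomorphism.
\item[(ii)] Suppose that $\int_\G(\sfd w+\sfb\cdot\nabla_\G w)\ge0$ for all Lipschitz $w\ge0$, or that the same holds with $\sfc$ in place of $\sfb$. Then $L:\WW^{1,p}(\G)\to(\WW^{1,p^*}(\G))'$ is an isomorphism if and only if $\int_\G\sfd>0$.
\end{enumerate}
\end{thm}

Our main result is the following characterization.

\begin{thm}[exact threshold for the Laplace--Beltrami problem]\label{thm:main}
Let $\bnu\in\VMO$, $k\ge2$ and $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $2\le j\le k$ and $f\in\WW^{j-2,p}_\#(\G)$, the weak solution of \eqref{eq:lb} belongs to $\WW^{j,p}(\G)$.
\item[(ii)] $\bnu\in\MW^{k-1,p}(\G)$.
\end{enumerate}
In this case $\Delta_\G:\WW^{k,p}_\#(\G)\to\WW^{k-2,p}_\#(\G)$ is an isomorphism.
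\end{thm}

Condition (ii) is explicit; see Proposition~\ref{A:mult}. If $(k-1)p>d$, it says exactly that $\G$ is locally the graph of a $\WW^{k,p}$ function. In general it says that, locally,
\[
\phi\in\WW^{k,p}\qquad\text{and}\qquad\int_K|\nabla^k\phi|^p\le C\operatorname{cap}_{k-1,p}(K)\quad\text{for all compact }K .
\]
For $k=2$ it is the Hardy-type inequality $\int_\G|\nabla_\G\bnu|^p|v|^p\le C\|v\|_{1,p;\G}^p$ for the shape operator, with an arbitrary constant $C$. The lower orders $j<k$ appear in (i) because, on a rough hypersurface, the data space $\WW^{k-2,p}(\G)$ is not known in advance to contain cutoff functions.

\begin{thm}[higher regularity for general scalar elliptic equations]\label{thm:gen}
Let $k\ge2$, $\bnu,\sA\in\VMO\cap\MW^{k-1,p}(\G)$, $\sfb\in\MW^{k-1,p}(\G)$ and $\sfc,\sfd\in\MW^{k-2,p}(\G)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\sA$ is the identity;
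\item[(b)] $\bnu$ and $\sA$ are Dini continuous, which is automatic if $(k-1)p>d$;
\item[(c)] $(k-1)p<d$, and $\nabla\phi,\sA\in\WW^{k-1,d/(k-1)}_\loc$ in some graph chart around each point.
\end{enumerate}
If $u\in\WW^{1,p}(\G)$ and $Lu=f\in\WW^{k-2,p}(\G)$, then $u\in\WW^{k,p}(\G)$ and
\[
\|u\|_{k,p;\G}\le C\big(\|f\|_{k-2,p;\G}+\|u\|_{1,p;\G}\big).
\]
The last term can be omitted for the solutions given by the isomorphisms of Theorem~\ref{thm:wp}.
\end{thm}

Case (b) covers the hypotheses of \cite[Theorems 1.2 and 1.4]{BNS}, and by Theorem~\ref{thm:main} its multiplier assumption on $\bnu$ cannot be weakened. Case (c) and the range $(k-1)p>d$ are perturbative, in the spirit of the works cited above. The essential point of (a) and (b) is that they allow large multipliers when $(k-1)p\le d$.

It is natural to hope that Theorem~\ref{thm:main} holds on all Lipschitz hypersurfaces, or for all smooth $\sA$. Both statements are false. Each implication fails on a cone (Examples~\ref{ex:suff} and~\ref{ex:nec}). Moreover, there is a $C^1$ surface on which $\Delta_\G$ has $\HH^2$-regularity while an operator with constant $\sA$ does not (Example~\ref{ex:A}). We do not determine the exact condition for general $\sA$ when $(k-1)p\le d$ and $\bnu$ is not Dini continuous. We also stress that necessity refers to the chart-based definition \eqref{eq:sob}. Under (ii), this definition agrees with the one by iterated tangential gradients (Proposition~\ref{prop:charts}).

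Both halves of Theorem~\ref{thm:main} rest on one construction: a tangent frame whose connection form is \emph{quadratic} in the oscillation of $\bnu$. When $\bnu\in\VMO$, this form is negligible compared with the curvature, even if the curvature is not small.

Section~\ref{sec:geo} fixes the geometric notation. Section~\ref{sec:sob} studies multipliers and constructs the frame. Section~\ref{sec:ell} proves the theorems and gives the examples. Appendix~\ref{app} states the results quoted from the flat theory.

\section{Preliminaries on differential geometry}\label{sec:geo}

In a graph chart put
\[
\gamma:=\nabla\phi,\qquad\bg:=I+\gamma\otimes\gamma,\qquad J:=(1+|\gamma|^2)^{1/2},\qquad P:=I-\bnu\otimes\bnu .
\]
Then $\bnu=\pm(-\gamma,1)/J$, so $\bnu$ and $\gamma$ are smooth functions of each other. Also $\nabla_\G u=\nabla\chi\,\bg^{-1}\nabla u$ and $\nabla u=(\nabla\chi)^T\nabla_\G u$. Equation \eqref{eq:gen} becomes
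\begin{equation}\label{eq:chart}
-\div(a\nabla u+u\hat\sfb)+\hat\sfc\cdot\nabla u+J\sfd u=Jf,\qquad
a=a(\gamma,\sA):=J\bg^{-1}(\nabla\chi)^T\sA\,\nabla\chi\,\bg^{-1},
\end{equation}
where $\hat\sfb=J\bg^{-1}(\nabla\chi)^T\sfb$, and likewise for $\hat\sfc$. In particular $\Delta_\G u=J^{-1}\div(J\bg^{-1}\nabla u)$.

Suppose for a moment that $\phi$ is smooth. Let $U$ be a smooth $(d+1)\times d$ matrix field whose columns form an orthonormal tangent frame, so that $U^TU=I$ and $UU^T=P$. Let $e$ be its upper $d\times d$ block; then $ee^T=\bg^{-1}$. Define the connection form $\omega$ and the first-order operators $E_i$ and $Z_{ij}$ by
\begin{equation}\label{eq:EZ}
\omega_m:=U^T\partial_mU,\qquad E_i:=\sum_me_{mi}\partial_m,\qquad Z_{ij}:=\sum_{m,n}e_{mi}(\omega_m)_{nj}E_n .
\end{equation}
Here $E_i$ is differentiation along the $i$th column of $U$, and $Z_{ij}$ is the covariant derivative of $E_j$ along $E_i$. The Levi-Civita connection is torsion free and $\Delta_\G$ is the trace of the Hessian. Hence
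\begin{equation}\label{eq:structure}
E_iE_ju-E_jE_iu=(Z_{ij}-Z_{ji})u,\qquad\sum_iE_iE_iu=\Delta_\G u+\sum_iZ_{ii}u .
\end{equation}

\section{Sobolev spaces and multipliers on \texorpdfstring{$\G$}{Gamma}}\label{sec:sob}

\subsection{Maximal functions and products}
Let $g\in\VMO(\R^d)$ be bounded and possibly vector-valued, with modulus $\delta$ as in \eqref{eq:delta}. We use the maximal functions of Calder\'on and DeVore--Sharpley \cite{DS}. Set $h_0:=1$ and
\[
h_j(y):=1+\sup_{0<t\le1}t^{-j}\inf_{\deg\pi<j}\fint_{B_t(y)}|g-\pi|\in[1,\infty],\qquad j\ge1,
\]
where $\pi$ ranges over polynomials. They make sense even if $g$ has no weak derivatives. With the convention $0\cdot\infty=0$, let $\YY^j$ be the Banach space of those $v\in\WW^{j,p}(\R^d)$ for which
\[
\|v\|_{\YY^j}:=\sum_{i+m\le j}\|h_i\nabla^mv\|_p<\infty .
\]
Fix $0\le\eta\in C_c^\infty(B_1)$ with $\int\eta=1$. Write $g^t:=g*t^{-d}\eta(\cdot/t)$ and $D:=\nabla_{y,t}$. The Hardy--Littlewood maximal operator is $\cM$, and $\cM_qv:=(\cM|v|^q)^{1/q}$.

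Constants and rates of convergence in $\R^d$ will depend on $g$ only through upper bounds for $\|g\|_\infty$, for $\delta$, and for the quantities in the stated hypotheses.

\begin{lemma}[mollification]\label{lem:moll}
Let $j\ge1$, $\lambda:=h_j^{1/j}$ and $\mu_t:=\min\{1/t,\lambda\}$. For smooth $\Phi$, $0<t\le1$ and $\varepsilon>0$,
\begin{align}
|D^i\Phi(g^t)|&\le C\min\{\mu_t^i,\ \delta(t)t^{-i}\},&&1\le i\le j,\label{eq:moll}\\
|\nabla^i\Phi(g^t)|&\le\varepsilon h_j^{i/j}+C_\varepsilon,&&1\le i<j.\label{eq:inter}
\end{align}
\end{lemma}

\begin{proof}
The mollification of a polynomial of degree less than $i$ is a polynomial in $(y,t)$ of degree less than $i$. Subtracting a constant or a polynomial from $g$, we get $|D^ig^t|\le C\delta(t)t^{-i}$ and $|D^jg^t|\le C\lambda^j$. For $t<1/\lambda$, integrate in $t$ starting at $1/\lambda$. Downward induction on $i$ gives $|D^ig^t|\le C\lambda^i$. The chain rule now yields \eqref{eq:moll}.

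For $i\ge1$, dominated convergence gives
\begin{equation}\label{eq:int}
\int_0^1\min\{\lambda^{i+1},\delta(s)s^{-i-1}\}\,ds
=\lambda^i\int_0^\lambda\min\{1,\delta(s/\lambda)s^{-i-1}\}\,ds=o(\lambda^i)\qquad(\lambda\to\infty).
\end{equation}
Integrating \eqref{eq:moll} of order $i+1$ over $(t,1)$ therefore proves \eqref{eq:inter}.
\end{proof}

\begin{lemma}[product rule]\label{lem:prod}
Let $j\ge1$.
\begin{enumerate}
\item[(i)] If $g\in\MW^{j-1,p}$, then $\|v\|_{\YY^j}\simeq\|v\|_{j,p}+\|h_jv\|_p$. If moreover $v,gv\in\WW^{j,p}$, then
\[
\|h_jv\|_p\le C(\|v\|_{j,p}+\|gv\|_{j,p}).
\]
In particular, $\YY^j=\WW^{j,p}$ when $g\in\MW^{j,p}$.
\item[(ii)] For smooth $\Phi$ and $0<t\le1$, we have $\|\Phi(g^t)v\|_{j,p}+\|\Phi(g)v\|_{j,p}\le C\|v\|_{\YY^j}$. In particular, $g\in\MW^{j,p}$ implies $\Phi(g)\in\MW^{j,p}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By induction on $j$, we have $\|h_iw\|_p\le C\|w\|_{i,p}$ for $i<j$. This gives the equivalence of norms. For $w\in\WW^{j,p}$, let $R_yw$ be $w$ minus its Taylor polynomial of degree $j-1$ at $y$. The integral form of the remainder gives, for a.e.\ $y$ and all $t$,
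\begin{equation}\label{eq:taylor}
\fint_{B_t(y)}|R_yw|\le Ct^j\cM|\nabla^jw|(y).
\end{equation}
Write
\[
v(y)g(x)=(gv)(x)-\sum_{1\le|\beta|<j}\frac{\partial^\beta v(y)}{\beta!}(x-y)^\beta g(x)-g(x)R_yv(x).
\]
Approximate $gv$ by its Taylor polynomial. In the term with index $\beta$, approximate $g$ on $B_t(y)$ by a polynomial of degree less than $j-|\beta|$. Using \eqref{eq:taylor} for $gv$ and for $v$, we obtain
\[
h_j|v|\le C\Big(|v|+\cM|\nabla^j(gv)|+\cM|\nabla^jv|+\sum_{i=1}^{j-1}h_i|\nabla^{j-i}v|\Big)\quad\text{a.e.}
\]
Taking $\LL^p$ norms proves (i).

(ii) By \eqref{eq:moll}, $|\nabla^i\Phi(g^t)|\le Ch_i$ for every $i$. Apply the Leibniz rule, and let $t\to0$ using weak compactness.
\end{proof}

\subsection{Independence of parametrizations}
Let $\bnu\in\VMO$. By Lemma~\ref{lem:prod} and a cutoff, $\bnu\in\MW^{l,p}_\loc$ in a given chart if and only if $\gamma\in\MW^{l,p}_\loc$. In that case $\phi\in\MW^{l,p}_\loc$ as well, by induction from $\nabla(\phi v)=\phi\nabla v+\gamma v$. Hence $\nabla(\zeta\phi)\in\VMO\cap\MW^{l,p}$ on all of $\R^d$ for $\zeta\in C_c^\infty(\cV)$. We refer to the replacement of $\phi$ by $\zeta\phi$, with $\zeta=1$ on the region of interest, as \emph{extending the chart}.

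The next statement is a version of the theory of $(p,l)$-diffeomorphisms in \cite[Chapter 9]{MS}.

\begin{proposition}[change of charts]\label{prop:charts}
Let $l\ge0$ and $\bnu\in\VMO\cap\MW^{l,p}(\G)$. For $j\le l+1$, membership in $\WW^{j,p}_\loc$ or $\MW^{j,p}_\loc$ does not depend on the graph chart. For $1\le j\le l+1$, a function $u\in\WW^{1,p}(\G)$ lies in $\WW^{j,p}(\G)$ if and only if $\nabla_\G u\in\WW^{j-1,p}(\G)$.
\end{proposition}

\begin{proof}
Compare a chart in which $\gamma\in\MW^{l,p}_\loc$ with any other graph chart. The transition map is locally bi-Lipschitz, which settles $j\le1$. Its Jacobian matrix $T$ is an affine function of $\gamma$, and $|\det T|$ is locally bounded below. By Lemma~\ref{lem:prod}, $T$ and $T^{-1}$ lie in $\MW^{l,p}_\loc$. The gradients in the two charts are related by $\nabla u=T^T\nabla'u$, so the claim for $\WW^{j,p}_\loc$ follows by induction on $j$. The claim for multipliers follows from it. The last assertion holds because $\nabla u$ and $\nabla_\G u$ are obtained from each other by multiplication by smooth functions of $\gamma$.
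\end{proof}

For these $j$, the space $\WW^{j,p}(\G)$ is therefore a Banach space. Its norm $\|\cdot\|_{j,p;\G}$ is defined by any finite cover of $\G$ by images of relatively compact balls in graph charts.

\subsection{An almost parallel frame}
Let $\phi:\R^d\to\R$ be Lipschitz with $\gamma\in\VMO$, and form $h_j$ and $\YY^j$ from $g=\gamma$. We obtain a frame by parallel transport through the mollified graphs. The method of moving frames with small connection form is developed in H\'elein's book \cite{He}, and transport along a smoothing flow is the idea of Tao's caloric gauge \cite{Tao}.

For the proof of necessity we need a frame before $\gamma$ is known to be differentiable. We therefore assume only the following on an open set $\Omega$: there are a constant $C$ and a function $\sigma$ with $\sigma(0+)=0$ such that
\begin{equation}\label{eq:N}
|\{y\in B_t:\ t\,h_1(y)>K\}|\le\big(CK^{-p}+\sigma(t)\big)|B_t|
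\qquad\text{whenever }B_{2t}\subset\Omega,\ t\le1\le K .
\end{equation}
If $\gamma\in\MW^{1,p}$, then \eqref{eq:N} holds on $\R^d$ with $\sigma=0$. Indeed, Lemma~\ref{lem:prod} applied to a cutoff function gives $\|h_1\|_{\LL^p(B_t)}\le Ct^{d/p-1}$.

From now on $o(1)$ denotes a quantity that tends to zero with the radius of the ball considered, uniformly in its center and in the functions being estimated.

\begin{proposition}[almost parallel frame]\label{prop:frame}
Assume \eqref{eq:N}. There are measurable fields $e$ and $\omega$ on $\Omega$, with $ee^T=\bg^{-1}$, having the following properties.
\begin{enumerate}
\item[(i)] $\fint_{B_r}|e-e_{B_r}|=o(1)$ for $B_{2r}\subset\Omega$.
\item[(ii)] If $j\ge1$ and $v\in\YY^j$ is supported in $B_r\subset\Omega$, then
\[
\|ev\|_{j,p}\le C\|v\|_{\YY^j},\qquad\|\omega v\|_{j-1,p}\le o(1)\|v\|_{\YY^j}.
\]
\item[(iii)] With $E_i$ and $Z_{ij}$ as in \eqref{eq:EZ}, the identities \eqref{eq:structure} hold a.e.\ whenever $\nabla u\in\YY^1_\loc(\Omega)$.
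\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: Construction.}
Let $P^t=P(\gamma^t)$ be the tangent projection of the graph of $\phi^t$. Let $U^1$ be the Gram--Schmidt frame of the graph of $\phi^1$; all its derivatives are bounded. For $0<t\le1$ solve
\[
\partial_tU=(\partial_tP)U ,
\]
where we omit the superscript $t$. From $P^2=P$ we find that $N=(I-P)U$ solves $\partial_tN=-(\partial_tP)N$. Hence $PU=U$. Since $P(\partial_tP)P=0$, we also have $U^T\partial_tU=0$. Thus $U^t$ is an orthonormal tangent frame of the graph of $\phi^t$. Differentiating $PU=U$ and $U^T\partial_tU=0$ in $y$ gives
\begin{equation}\label{eq:curv}
\partial_mU=(\partial_mP)U+U\omega_m,\qquad
\partial_t\omega_m=U^T(\partial_tP\,\partial_mP-\partial_mP\,\partial_tP)U .
\end{equation}

\step{Step 2: Pointwise bounds.}
Fix $j$, and let $\lambda$ and $\mu_t$ be as in Lemma~\ref{lem:moll}. We claim that
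\[
|\nabla^iU^t|+|\nabla^{i-1}\omega^t|\le C\mu_t^i,\qquad1\le i\le j.
\]
Suppose this holds for all orders below $i$. Then \eqref{eq:moll} and the second identity in \eqref{eq:curv} give
\begin{equation}\label{eq:dtomega}
|\partial_t\nabla^{i-1}\omega^t|\le C\min\{\mu_t^{i+1},\ \delta(t)t^{-i-1}\}.
\end{equation}
Since $1+\int_t^1\mu_s^{i+1}\,ds\le C\mu_t^i$, the bound for $\nabla^{i-1}\omega^t$ follows. The first identity in \eqref{eq:curv} then bounds $\nabla^iU^t$, which proves the claim.

Now take $i=j$, and integrate \eqref{eq:dtomega} using \eqref{eq:int}. For all $j\ge1$ and $\varepsilon>0$ we get
\begin{equation}\label{eq:key}
|\nabla^jU^t|\le Ch_j,\qquad|\nabla^{j-1}\omega^t|\le\varepsilon h_j+C_\varepsilon .
\end{equation}
The case $i=1$ also gives, uniformly in $y$,
\begin{equation}\label{eq:slow}
t|\nabla U^t|\le C\Big(\delta(t)+t+t\int_t^1\delta(s)s^{-2}\,ds\Big)\longrightarrow0\qquad(t\to0).
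\end{equation}

\step{Step 3: The limit $t\to0$.}
By \eqref{eq:N}, the set $\{h_1=\infty\}$ has density zero at every point of $\Omega$. So $h_1<\infty$ a.e.\ in $\Omega$. Since $|\partial_tU^t|\le Ch_1$ and $|\partial_t\omega^t|\le Ch_1^2$, the limits $U$ and $\omega$ exist a.e.\ in $\Omega$. Let $e$ be the upper block of $U$.

At points where $rh_1\le K$ we have
\[
|U-U^r|\le C\int_0^r\min\{K/r,\delta(r)/s\}\,ds\le C\sqrt{K\delta(r)} .
\]
By \eqref{eq:N}, \eqref{eq:slow} and the boundedness of $U$, the mean oscillation of $U$ on $B_r$ is at most $C\sqrt{K\delta(r)}+CK^{-p}+o(1)$. Letting $r\to0$ and then $K\to\infty$ proves (i).

By \eqref{eq:key} and the Leibniz rule,
\[
\|e^tv\|_{j,p}\le C\|v\|_{\YY^j},\qquad\|\omega^tv\|_{j-1,p}\le C\varepsilon\|v\|_{\YY^j}+C_\varepsilon\|v\|_{j-1,p}.
\]
These bounds pass to the limit by weak compactness. Poincar\'e's inequality gives $\|v\|_{j-1,p}\le Cr\|v\|_{j,p}$, and (ii) follows.

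For (iii), write \eqref{eq:structure} on the smooth graph of $\phi^t$, with $u\in\WW^{2,p}_\loc$. The functions $E_i^tu$ and $a(\gamma^t,I)\nabla u$ are bounded in $\WW^{1,p}_\loc$ and converge a.e., so they converge weakly in $\WW^{1,p}_\loc$. The coefficients multiplying their derivatives converge boundedly a.e. Finally, $Z^t_{ij}u\to Z_{ij}u$ in $\LL^p_\loc$, by domination with $Ch_1|\nabla u|$.
\end{proof}

If in addition $\gamma\in\MW^{j-1,p}$, then $e$ multiplies $\WW^{j-1,p}=\YY^{j-1}$ functions supported in $B_r$. So (ii) implies
\begin{equation}\label{eq:Zsmall}
\|\zeta Z_{mn}u\|_{j-1,p}\le o(1)\|\zeta\nabla u\|_{\YY^j}
\qquad\text{whenever $\zeta\nabla u\in\YY^j$ is supported in }B_r\subset\Omega .
\end{equation}

\section{The scalar elliptic theory}\label{sec:ell}

\subsection{Well-posedness}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Suppose that $u\in\WW^{1,q}(\G)$ with $1<q<p$, and that $Lu\in(\WW^{1,p^*}(\G))'$. Put $\frac1s=\max\{\frac1p,\frac1q-\frac1{2d}\}$. For a cutoff $\zeta$ in a chart, \eqref{eq:chart} and Sobolev embedding give $\div(a\nabla(\zeta u))\in\WW^{-1,s}$. By existence in $\WW^{1,s}_0$ and uniqueness in $\WW^{1,q}_0$ (Proposition~\ref{A:vmo}), we get $u\in\WW^{1,s}(\G)$. Finitely many repetitions give $u\in\WW^{1,p}(\G)$.

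Hence invertibility for $p=2$ implies invertibility for $p>2$. Applied to the adjoint, which has coefficients $(\sA^T,\sfc,\sfb,\sfd)$, the same argument covers $p<2$. In (i) we extend the datum by zero on constants, and the case $p=2$ is the Lax--Milgram theorem.

In (ii) we may assume, by duality, that the condition involves $\sfb$. It then says that $L1\ge0$. If $\int_\G\sfd=0$, this nonnegative functional vanishes at $w=1$. So $L1=0$ and $L$ is not injective.

Let $\int_\G\sfd>0$. For $p=2$, G\aa rding's inequality shows that $L$ is Fredholm of index zero. An element $u\ne0$ of its kernel is continuous by the first paragraph, and we may assume $M:=\max u>0$. Then $M-u$ is a nonnegative supersolution that vanishes somewhere. By Proposition~\ref{A:harnack} and connectedness, $u\equiv M$. This gives $0=\langle Lu,1\rangle=M\int_\G\sfd$, a contradiction.
\end{proof}

\subsection{First-order systems in the frame}
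We return to the setting of Proposition~\ref{prop:frame}. Let $\cD=\sum_iS_iE_i$, where the $S_i$ are constant real matrices. We call $\cD$ \emph{elliptic} if $\sum_i\xi_iS_i$ is injective for all $\xi\in\R^d\setminus\{0\}$.

\begin{lemma}[elliptic systems]\label{lem:sys}
Assume \eqref{eq:N} and $\gamma\in\MW^{j-1,p}$, where $j\ge1$. Let $\cD$ be elliptic and $\Omega'\Subset\Omega$. There are $r_0>0$ and $C$ such that
\[
\|z\|_{j,p}\le C\|\cD z\|_{j-1,p}
\]
for all $z\in\WW^{j,p}$ supported in a ball $B_r$ with $r\le r_0$ and center in $\Omega'$.
\end{lemma}

\begin{proof}
\textbf{Step 1: $j=1$.}
We use the sharp-function method, as in \cite{Kr}. Fix $1<q<s<p$. Let $\bar\cD$ be $\cD$ with $e$ frozen at one of its values $\bar e$. These values lie in a compact set of invertible matrices. Thus $\nabla z=T\bar\cD z$, where $T$ is a Fourier multiplier, homogeneous of degree zero and smooth on the sphere, uniformly in $\bar e$. The $\LL^q$ bound and the kernel estimates for $T$ give, for every ball $B$,
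\[
\fint_B|\nabla z-(\nabla z)_B|\le C\sum_{n\ge1}2^{-n}\Big(\fint_{2^nB}|\bar\cD z|^q\Big)^{1/q}.
\]
Suppose $B$ meets $B_r$ and has radius at most $\sqrt r$. Choose $\bar e$ with $|\bar e-e_B|\le\fint_B|e-e_B|$. By Proposition~\ref{prop:frame}(i), for each fixed $n$ we have $\fint_{2^nB}|e-\bar e|\to0$ as $r\to0$, uniformly in $B$. Moreover $|\bar\cD z|\le|\cD z|+C|e-\bar e||\nabla z|$, and $e$ is bounded. H\"older's inequality and dominated convergence in $n$ give, for $y\in B$,
\[
\fint_B|\nabla z-(\nabla z)_B|\le C\cM_q(\cD z)(y)+o(1)\,\cM_s(\nabla z)(y).
\]
For balls of radius greater than $\sqrt r$ this follows directly from H\"older's inequality, because $|B_r|/|B|\le r^{d/2}$. For balls missing $B_r$ it is trivial. The Fefferman--Stein and Hardy--Littlewood inequalities \cite{St} yield $\|\nabla z\|_p\le C\|\cD z\|_p+o(1)\|\nabla z\|_p$. We absorb the last term and use Poincar\'e's inequality.

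\step{Step 2: $j\ge2$.}
Now $\nabla z\in\WW^{j-1,p}=\YY^{j-1}$. By \eqref{eq:structure},
\[
\cD E_mz=E_m\cD z+\sum_iS_i(Z_{im}-Z_{mi})z .
\]
We also have $\nabla z=\bg e\,(E_mz)_m$. The case $j-1$ and \eqref{eq:Zsmall} therefore give
\[
\|z\|_{j,p}\le C\sum_m\|E_mz\|_{j-1,p}\le C\sum_m\|\cD E_mz\|_{j-2,p}\le C\|\cD z\|_{j-1,p}+o(1)\|z\|_{j,p}.
\]
For small $r$ the last term is absorbed.
\end{proof}

\subsection{Sufficiency of the multiplier condition}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Put $l=k-1$. Fix a point and an extended chart around it; in case (c) use the chart from the hypothesis. All balls below are centered at this point. In case (a) let $g=\gamma$ and $a^t=a(\gamma^t,I)$. Otherwise cut off $\sA$ away from the point, and let $g=(\gamma,\sA)$ and $a^t=a(g^t)$.

The value $g^t(y)$ lies within $C\delta(t)$ of the essential range of $g$ on $B_t(y)$. So for small $t$ the matrices $a^t$ are uniformly elliptic near the point. They have a common $\VMO$ modulus, and they are bounded in $\MW^{l,p}$ by Lemma~\ref{lem:prod}. We first prove that for small $r$
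\begin{equation}\label{eq:apriori}
\|u\|_{l+1,p}\le C\|F\|_{l-1,p},\qquad u\in C_c^\infty(B_r),\quad F:=\div(a^t\nabla u),
\end{equation}
with $r$ and $C$ independent of $t$.

\step{Step 1: Case (a).}
Mollification increases neither $\|\gamma\|_\infty$, nor $\delta$, nor the multiplier norms. We may therefore use Proposition~\ref{prop:frame} and Lemma~\ref{lem:sys} on the graph of $\phi^t$, with constants independent of $t$. Let $w=(E_iu)_i$. The operator
\[
\cD w=\Big(\sum_iE_iw_i,\ (E_iw_j-E_jw_i)_{i,j}\Big)
\]
is elliptic. By \eqref{eq:structure}, $\cD w$ equals $(F/J,0)$ up to a sum of terms $\pm Z_{mn}u$. Since $\YY^l=\WW^{l,p}$, Lemma~\ref{lem:sys} and \eqref{eq:Zsmall} give
\[
\|\nabla u\|_{l,p}\le C\|w\|_{l,p}\le C\|F\|_{l-1,p}+o(1)\|\nabla u\|_{l,p}.
\]
This proves \eqref{eq:apriori}.

\step{Step 2: Cases (b) and (c).}
Differentiate the equation $l$ times and apply Proposition~\ref{A:vmo} on a fixed ball:
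\[
\|u\|_{l+1,p}\le C\|F\|_{l-1,p}+C\sum_{i=1}^l\big\||\nabla^ia^t|\,|\nabla^{l+1-i}u|\big\|_p .
\]
By Lemma~\ref{lem:prod}, $\WW^{l,p}$ embeds in $\LL^p(h_l^p\,dy)$. Complex interpolation with the identity of $\LL^p$ \cite[Chapters 5 and 6]{BL} gives $\|h_l^{i/l}v\|_p\le C\|v\|_{i,p}$. By \eqref{eq:inter}, the terms with $i<l$ are then at most $(C\varepsilon+C_\varepsilon r)\|u\|_{l+1,p}$. So for small $r$
\begin{equation}\label{eq:top}
\|u\|_{l+1,p}\le C\|F\|_{l-1,p}+C\|h_l\nabla u\|_p .
\end{equation}
In case (c), \eqref{eq:taylor} gives $h_l\le1+C\cM|\nabla^lg|\in\LL^{d/l}_\loc$. By the H\"older and Sobolev inequalities,
\[
\|h_l\nabla u\|_p\le C\|h_l\|_{\LL^{d/l}(B_r)}\|u\|_{l+1,p}=o(1)\|u\|_{l+1,p}.
\]
In case (b), the $a^t$ have a common Dini modulus. Let $G_i$ be the Bessel kernel of order $i$, with $G_0$ the Dirac mass. For $i\ge1$ and $|y|\le2$ we have $|y|^{i-d}\le CG_i(y)$. Since $F$ is supported in $B_r$, the Sobolev representation formula gives $|F|\le CG_{l-1}*|\nabla^{l-1}F|$. By Proposition~\ref{A:pot}, on $B_r$,
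\[
|\nabla u|\le CG_1*|F|+C\|\nabla u\|_1\le CG_l*|\nabla^{l-1}F|+C\|\nabla u\|_1 .
\]
Convolution with $G_l$ maps $\LL^p$ to $\WW^{l,p}=\YY^l$. Hence $\|h_l\nabla u\|_p\le C\|F\|_{l-1,p}+o(1)\|u\|_{l+1,p}$. In both cases \eqref{eq:top} yields \eqref{eq:apriori}.

\step{Step 3: Regularity.}
The hypotheses for $k$ imply those for every order $2\le j\le k$. So \eqref{eq:apriori} holds for all these orders, and by density it extends to compactly supported Sobolev functions.

Let $u\in\WW^{1,p}(B_r)$ satisfy $\div(a\nabla u)=F\in\WW^{k-2,p}(B_r)$. Let $u_t\in u+\WW^{1,p}_0(B_r)$ solve $\div(a^t\nabla u_t)=F$. By Proposition~\ref{A:vmo},
\[
\|u_t-u\|_{\WW^{1,p}(B_r)}\le C\|(a-a^t)\nabla u\|_{\LL^p(B_r)}\longrightarrow0 .
\]
Since $a^t$ is smooth, $u_t\in\WW^{k,p}_\loc(B_r)$. Take $\zeta,\zeta'\in C_c^\infty(B_r)$ with $\zeta'=1$ near $\operatorname{supp}\zeta$. Then
\[
\div(a^t\nabla(\zeta u_t))=\zeta F+a^t\nabla u_t\cdot\nabla\zeta+\div(u_t\,a^t\nabla\zeta).
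\]
By \eqref{eq:apriori} and the multiplier bounds for $a^t$,
\[
\|\zeta u_t\|_{j,p}\le C\big(\|\zeta F\|_{j-2,p}+\|\zeta'u_t\|_{j-1,p}\big),\qquad2\le j\le k.
\]
Thus $(u_t)$ is bounded in $\WW^{k,p}_\loc(B_r)$, and $u\in\WW^{k,p}_\loc(B_r)$.

Now let $Lu=f$. If $u\in\WW^{j-1,p}(\G)$ with $2\le j\le k$, then \eqref{eq:chart} shows that $\div(a\nabla u)\in\WW^{j-2,p}_\loc$. By what we just proved and Proposition~\ref{prop:charts}, $u\in\WW^{j,p}(\G)$. Induction gives $u\in\WW^{k,p}(\G)$. The estimate follows from the closed graph theorem.
\end{proof}

\subsection{Necessity of the multiplier condition}
Regularity of solutions gives a weighted inequality for their gradients. The task is to transfer it to arbitrary functions. In flat space one would write $v=\sum_i\partial_iu_i$ with $\Delta u_i=\partial_iv$. The almost parallel frame reproduces this identity up to a small error.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
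Theorems~\ref{thm:wp} and~\ref{thm:gen}(a) show that (ii) implies (i) and the isomorphism property.

Assume (i) and put $l=k-1$. By induction on $k$ we may suppose that $\bnu\in\MW^{l-1,p}(\G)$; for $l=1$ this is no restriction. By Proposition~\ref{prop:charts}, the spaces $\WW^{j,p}_\loc$ with $j\le l$ do not depend on the chart. Fix a chart and a ball $\Omega$ with $2\Omega\Subset\cV$, and extend the chart without changing it on $2\Omega$. Then $\gamma\in\VMO\cap\MW^{l-1,p}$. Form $h_j$ and $\YY^j$ from $\gamma$, and let $a=J\bg^{-1}$. It suffices to show that $\gamma\in\MW^{l,p}_\loc$ near the center of $\Omega$.

\step{Step 1: A weighted estimate for solutions.}
Fix $\zeta_0\in C_c^\infty(2\Omega)$ with $\zeta_0=1$ on $\Omega$, and let $u\in\WW^{l+1,p}(\G)$. Choose $c,s>0$ with $c^2+s^2=1$ and $s\|\gamma\|_\infty<c$. For fixed $m$, the rotated coordinates $y_m'=cy_m+s\phi(y)$ and $y_n'=y_n$ for $n\ne m$ define another graph chart. In it,
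\[
\partial_mu=(c+s\gamma_m)\partial_m'u,\qquad\partial_nu=\partial_n'u+s\gamma_n\partial_m'u\quad(n\ne m).
\]
All the functions $\partial_nu$ and $\partial_n'u$, $1\le n\le d$, lie in $\WW^{l,p}_\loc(2\Omega)$. Hence $v=\zeta_0\partial_m'u$ satisfies $v,\gamma v\in\WW^{l,p}$. By Lemma~\ref{lem:prod}, $h_lv\in\LL^p$. Since $|\partial_mu|\le C|\partial'_mu|$ and $m$ is arbitrary, $\zeta_0\nabla u\in\YY^l$.

Let $F\in\WW^{l-1,p}(\R^d)$ be supported in $\overline\Omega$, with $\int F=0$. Then $F/J$, extended by zero, belongs to $\WW^{l-1,p}_\#(\G)$. Let $u_F$ solve $\Delta_\G u_F=F/J$ on $\G$. By (i), Theorem~\ref{thm:wp} and the closed graph theorem,
\begin{equation}\label{eq:sol1}
\|\zeta_0\nabla u_F\|_{\YY^l}\le C\|F\|_{l-1,p}.
\end{equation}
If $F$ is supported in a ball $B_r\subset\Omega$, then Theorem~\ref{thm:wp} and Poincar\'e's inequality for the test function also give
\begin{equation}\label{eq:sol2}
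\|\nabla u_F\|_{\LL^p(\Omega)}\le Cr\|F\|_p .
\end{equation}

\step{Step 2: Condition \eqref{eq:N}.}
For $l\ge2$ it holds because $\gamma\in\MW^{1,p}$. Let $l=1$ and $B_{2t}\subset\Omega$. Choose $u^0\in C_c^\infty(B_{2t})$ with $|\nabla u^0|=1$ on $B_t$ and $|\nabla u^0|+t|\nabla^2u^0|\le C$. Put $F=\div(a_{B_{2t}}\nabla u^0)$. Theorem~\ref{thm:wp} gives
\[
\|\nabla(u_F-u^0)\|_{\LL^p(\Omega)}\le C\|(a-a_{B_{2t}})\nabla u^0\|_p=o(1)\,t^{d/p}.
\]
So $|\nabla u_F|\ge1/2$ on $B_t$ outside a set of measure $o(1)|B_t|$. By \eqref{eq:sol1}, $\|h_1\nabla u_F\|_{\LL^p(B_t)}\le Ct^{d/p-1}$. Chebyshev's inequality now gives \eqref{eq:N}. Thus the frame of Proposition~\ref{prop:frame} is available on $\Omega$.

\step{Step 3: An approximate representation.}
Let $B_r=B_r(y_0)$ with $y_0\in\frac12\Omega$ and $r$ small. Let $v\in C_c^\infty(B_r)$ with $\|\nabla^lv\|_p=1$. Set
\[
\psi:=r^{-d}\eta\Big(\frac{\cdot-y_0}r\Big),\qquad c_i:=\int JE_iv,\qquad F_i:=JE_iv-c_i\psi,\qquad u_i:=u_{F_i}.
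\]
Since $\int\nabla v=0$, we may subtract from $Je$ its mean over $B_r$ in the definition of $c_i$. Proposition~\ref{prop:frame}(i) then gives $|c_i|\le o(1)\,r^{d/p^*+l-1}$. Hence
\begin{equation}\label{eq:ci}
\|c_i\psi\|_{l-1,p}=o(1),\qquad\|F_i\|_{l-1,p}\le C,\qquad\|F_i\|_p\le Cr^{l-1}.
\end{equation}
By \eqref{eq:sol1} and \eqref{eq:sol2},
\begin{equation}\label{eq:ui}
r^{-l}\|\nabla u_i\|_{\LL^p(\Omega)}+\|\nabla^{l+1}u_i\|_{\LL^p(\Omega)}+\|h_l\nabla u_i\|_{\LL^p(\Omega)}\le C .
\end{equation}
Interpolating the intermediate derivatives on $B_{4r}$ and using Lemma~\ref{lem:prod}(i), we obtain
\begin{equation}\label{eq:uiY}
\|\zeta\nabla u_i\|_{\YY^l}\le C\qquad\text{if }\zeta\in C_c^\infty(B_{4r})\text{ and }|\nabla^m\zeta|\le Cr^{-m}\text{ for }m\le l.
\end{equation}

Define $z=(z_0,(z_{ij}))$, with $(z_{ij})$ skew-symmetric, by
\[
z_0:=v-\sum_iE_iu_i,\qquad z_{ij}:=E_ju_i-E_iu_j .
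\]
By \eqref{eq:uiY} and Proposition~\ref{prop:frame}(ii), $\|z\|_{\WW^{l,p}(B_{2r})}\le C$. Consider
\[
\cD z:=\Big(\big(E_iz_0-\textstyle\sum_jE_jz_{ij}\big)_i,\ \big(E_mz_{ij}+E_iz_{jm}+E_jz_{mi}\big)_{i,j,m}\Big).
\]
This operator is elliptic on pairs consisting of a scalar and a skew matrix. Indeed, suppose its symbol at $\xi\ne0$ annihilates $z$. Contracting the first group with $\xi_i$ gives $z_0=0$, so $\sum_j\xi_jz_{ij}=0$. Contracting the second group with $\xi_m$ then gives $z_{ij}=0$.

For our $z$, the first group equals
\[
E_iv-\sum_jE_jE_ju_i+\sum_j(E_jE_i-E_iE_j)u_j ,
\]
and the second is a sum of three commutators. Since $\Delta_\G u_i=E_iv-c_i\psi/J$, the identities \eqref{eq:structure} show that each component of $\cD z$ is a sum of terms $\pm Z_{mn}u_j$ and $c_i\psi/J$.

Fix $\zeta$ as in \eqref{eq:uiY}, supported in $B_{2r}$ and equal to $1$ on $B_r$. By \eqref{eq:Zsmall}, \eqref{eq:ci} and \eqref{eq:uiY}, we have $\|\zeta\cD z\|_{l-1,p}=o(1)$. Lemma~\ref{lem:sys} requires only $\gamma\in\MW^{l-1,p}$, and it gives
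\begin{equation}\label{eq:z}
\|\zeta z\|_{l,p}\le o(1)+C\sum_{m<l}r^{m-l}\|\nabla^mz\|_{\LL^p(B_{2r})}.
\end{equation}

\step{Step 4: The error is small.}
We claim that
\begin{equation}\label{eq:zLp}
r^{-l}\|z\|_{\LL^p(B_{2r})}=o(1).
\end{equation}
Take any sequence of triples $(r,y_0,v)$ with $r\to0$, and rescale:
\[
\hat v(y)=r^{d/p-l}v(y_0+ry),\qquad\hat u_i(y)=r^{d/p-l-1}u_i(y_0+ry).
\]
The functions $\hat v$ are bounded in $\WW^{l,p}_0(B_1)$. By \eqref{eq:ui}, the $\nabla\hat u_i$ are bounded in $\WW^{l,p}$ on balls that exhaust $\R^d$. Pass to a subsequence along which $\hat v\to\bar v$ and $\nabla\hat u_i\to\nabla\bar u_i$, strongly in $\LL^p_\loc$ and weakly in $\WW^{1,p}_\loc$. Then $\bar v$ and $\nabla\bar u_i$ lie in $\LL^p(\R^d)$.

Since $e$ and $J$ have vanishing mean oscillation, we may also assume that their rescalings converge boundedly a.e.\ to constants $\bar e$ and $\bar J>0$, with $\bar e$ invertible. The rescaled term $c_i\psi$ tends to zero. Because $a=Jee^T$, the equations $\div(a\nabla u_i)=F_i$ become in the limit
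\[
\sum_j\bar E_j^2\bar u_i=\bar E_i\bar v\quad\text{in }\R^d,\qquad\bar E_j:=\sum_m\bar e_{mj}\partial_m .
\]
Thus $\bar v-\sum_i\bar E_i\bar u_i$ and $\bar E_j\bar u_i-\bar E_i\bar u_j$ lie in $\LL^p(\R^d)$ and are annihilated by the constant-coefficient elliptic operator $\sum_j\bar E_j^2$. By Liouville's theorem they vanish. They are the $\LL^p(B_2)$ limits of the components of $r^{d/p-l}z(y_0+r\,\cdot)$, so \eqref{eq:zLp} follows.

For $m<l$ we have, with $\LL^p(B_{2r})$ norms,
\[
r^{m-l}\|\nabla^mz\|\le\varepsilon\|\nabla^lz\|+C_\varepsilon r^{-l}\|z\| .
\]
So \eqref{eq:z} and \eqref{eq:zLp} give $\|\zeta z\|_{l,p}=o(1)$. Set $w=\zeta\sum_iE_iu_i$ and $\rho=\zeta z_0$. By homogeneity, every $v\in C_c^\infty(B_r)$ therefore splits as
\begin{equation}\label{eq:split}
v=w+\rho,\qquad\|h_lw\|_p\le C_0\|\nabla^lv\|_p,\qquad\rho\in\WW^{l,p}_0(B_{2r}),\qquad\|\nabla^l\rho\|_p\le o(1)\|\nabla^lv\|_p .
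\end{equation}

\step{Step 5: Absorption.}
Let $B_R$ be a small ball concentric with $\Omega$. Call a ball $B$ admissible if $4B\subset B_R$. For $N\ge1$, let $Q_N<\infty$ be the least constant such that
\[
\|\min\{h_l,N\}\,v\|_p\le Q_N\|\nabla^lv\|_p
\]
for all admissible $B$ and all $v\in C_c^\infty(B)$. By density the inequality also holds for $v\in\WW^{l,p}_0(B)$.

If $B_r$ is admissible, then $\overline{B_{2r}}$ is covered by a bounded number of balls of radius $r/2$ centered in it. These balls are again admissible. Split $\rho$ in \eqref{eq:split} by a subordinate partition of unity at scale $r$. By Poincar\'e's inequality, the $l$th derivatives of each piece have norm at most $C\|\nabla^l\rho\|_p$. If $R$ is small enough, independently of $N$, we conclude that
\[
Q_N\le C_0+\tfrac12Q_N .
\]
Letting $N\to\infty$ gives $\|h_lv\|_p\le2C_0\|\nabla^lv\|_p$ for all $v\in\WW^{l,p}_0(B_{R/4})$. By Lemma~\ref{lem:prod}, every such $v$ lies in $\YY^l$, and so $\gamma v\in\WW^{l,p}$. Thus $\gamma\in\MW^{l,p}_\loc(B_{R/4})$, which proves (ii).
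\end{proof}

\subsection{Sharpness of the hypotheses}
In each example $d=2$, and $\G$ is smooth except at one point, near which it is the graph of the stated function $\phi$. We use polar coordinates $(r,\theta)$ and put $\Lambda=\log(1/r)$. Since $d=2$, we have $\LL^p\subset(\HH^1)'$ and $\WW^{2,p}\subset\HH^1$. So ``solution'' means the unique $\HH^1_\#$ solution, also when $\bnu\notin\VMO$. Local solutions are made global by a cutoff and subtraction of the mean.

\begin{example}[sufficiency fails without $\VMO$]\label{ex:suff}
Let $1<p<2$ and $\phi=r\cos N\theta$. Since $|\nabla\gamma|\le C/r$, Hardy's inequality gives $\bnu\in\MW^{1,p}(\G)$. The cone has total angle $2\pi K$, where $K\to\infty$ as $N\to\infty$. In its intrinsic polar coordinates $(\varrho,\vartheta)$, the $\HH^1_\loc$ function $\varrho^{1/K}\cos(\vartheta/K)$ is harmonic. In the chart it is homogeneous of degree $1/K$. So it is not in $\WW^{2,p}_\loc$ once $p(2-1/K)\ge2$.
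\end{example}

\begin{example}[necessity fails without $\VMO$]\label{ex:nec}
Let $p\ge2$ and $\phi=\sqrt3\,r$. Then $\bnu\notin\WW^{1,p}(\G)$. The cone has total angle $\pi$, so it is isometric to $\R^2/\{\pm1\}$. Near the tip, a solution $u$ with datum in $\LL^p$ lifts to an even solution $\tilde u$ of the flat Poisson equation. Hence $\tilde u\in\WW^{2,p}_\loc$.

The odd function $\nabla\tilde u$ has mean zero on each dyadic annulus, so Poincar\'e's inequality gives $|x|^{-1}\nabla\tilde u\in\LL^p_\loc$. The change of variables to any graph chart at the tip is homogeneous of degree one and a local diffeomorphism away from the tip. Therefore $|\nabla^2u|\le C(|\nabla^2\tilde u|+|x|^{-1}|\nabla\tilde u|)$ there. A point is removable for $\WW^{1,p}$ in the plane, so $u\in\WW^{2,p}(\G)$. Thus (i) of Theorem~\ref{thm:main} holds for $k=2$, while (ii) fails.
\end{example}

\begin{example}[Dini continuity cannot be replaced by continuity]\label{ex:A}
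Let
\[
\phi=\frac{r\cos3\theta}{\Lambda},\qquad
\sA=\begin{pmatrix}1&0&1\\0&1&0\\1&0&2\end{pmatrix},\qquad
u=r\Big(\Lambda\cos\theta-\frac32\cos3\theta+\frac1{12}\cos5\theta\Big).
\]
Then $\G$ is $C^1$, with $|\gamma|\le C/\Lambda$ and $|\nabla\gamma|\le C/(r\Lambda)$. The logarithmic Hardy inequality $\int v^2(r\Lambda)^{-2}\le4\int|\nabla v|^2$ on $\HH^1_0(B_1)$ gives $\bnu\in\MW^{1,2}(\G)$. So $\Delta_\G$ has $\HH^2$-regularity.

With $\mathbf e_1=(1,0)$, the matrix in \eqref{eq:chart} is $a=I+\mathbf e_1\otimes\gamma+\gamma\otimes\mathbf e_1+O(|\gamma|^2)$, with a remainder that is smooth in $\gamma$. Also $\nabla u=\Lambda\mathbf e_1+O(1)$ and $\nabla^2u=O(1/r)$. Writing $\phi_0=r\cos3\theta$, we get
\[
\div(a\nabla u)=\Delta u+(\Delta+\partial_1^2)\phi_0+O\Big(\frac1{r\Lambda}\Big).
\]
A direct computation gives
\[
(\Delta+\partial_1^2)\phi_0=-\frac{8(1+\sin^2\theta)\cos3\theta}r=\frac{2\cos\theta-12\cos3\theta+2\cos5\theta}r=-\Delta u .
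\]
The flux $a\nabla u$ is $O(\Lambda)$, so there is no point mass at the origin. Thus, near the origin, $u\in\HH^1$ and $\div(a\nabla u)\in\LL^2$, but $\Delta u\notin\LL^2$. Growth of gradients caused by non-Dini coefficients is studied in general in \cite{MM}.
\end{example}

\begin{example}[square-integrable curvature is not enough]
Let $\phi=r\Lambda^{-\alpha}$ with $\alpha>1/2$. Then $\phi\in C^1\cap\HH^2$ and $|\nabla\gamma|\simeq r^{-1}\Lambda^{-\alpha}$ near the origin. For $\alpha\ge1$, the logarithmic Hardy inequality gives $\bnu\in\MW^{1,2}(\G)$. For $\alpha<1$, cutoffs $v_N$ of $\min\{\Lambda,N\}$ satisfy $\|v_N\|_{1,2}^2\le CN$ and $\|v_N\nabla\gamma\|_2^2\ge cN^{3-2\alpha}$, so $\bnu\notin\MW^{1,2}(\G)$. By Theorem~\ref{thm:main}, $\Delta_\G$ has $\HH^2$-regularity exactly when $\alpha\ge1$.
\end{example}

\appendix
\section{Multipliers and regularity estimates in flat domains}\label{app}

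\begin{proposition}[multipliers; {\cite[Chapter 2]{MS}}]\label{A:mult}
For $0\le j\le l$, the inclusions $\MW^{l,p}\subset\MW^{j,p}\subset\LL^\infty$ are continuous. For $l\ge1$, a compactly supported $g$ belongs to $\MW^{l,p}$ if and only if $g\in\LL^\infty\cap\WW^{l,p}$ and, for all compact $K$,
\[
\int_K|\nabla^lg|^p\le C\operatorname{cap}_{l,p}(K),\qquad
\operatorname{cap}_{l,p}(K):=\inf\{\|v\|_{l,p}^p:\ v\in C_c^\infty,\ v\ge1\text{ on }K\}.
\]
If $lp>d$, this is equivalent to $g\in\WW^{l,p}$.
\end{proposition}

Below, $B$ is a ball, and $a$ is a bounded, real, possibly nonsymmetric matrix field that is uniformly elliptic on $2B$.

\begin{proposition}[$\VMO$ coefficients; \cite{AQ,DF}]\label{A:vmo}
If $a\in\VMO$, then $\div(a\nabla\,\cdot):\WW^{1,q}_0(B)\to\WW^{-1,q}(B)$ is an isomorphism for every $1<q<\infty$. The norm of the inverse is bounded in terms of $B$, $q$, the ellipticity bounds and the $\VMO$ modulus.
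\end{proposition}

\begin{proposition}[gradient potential bound; {\cite[Theorem 1.1]{DM}}]\label{A:pot}
Let $a$ be Dini continuous, that is, let it have a modulus of continuity $\kappa$ with $\int_0^1\kappa(s)\,ds/s<\infty$. If $u\in C^1(\overline B)$ and $\div(a\nabla u)=F\in\LL^1(B)$, then
\[
|\nabla u(y)|\le C\int_B|\nabla u|+C\int_B\frac{|F(x)|}{|x-y|^{d-1}}\,dx,\qquad y\in\tfrac12B .
\]
The constant depends only on $B$, the ellipticity bounds and $\kappa$.
\end{proposition}

\begin{proposition}[consequence of the weak Harnack inequality; {\cite[Theorem 8.18]{GT}}]\label{A:harnack}
Consider a divergence-form equation in $B$ with principal coefficient $a$, bounded lower-order coefficients and zero right-hand side. A continuous nonnegative $\HH^1$ supersolution that vanishes at a point of $B$ vanishes identically.
\end{proposition}

\begin{thebibliography}{99}
\bibitem{AQ} P.~Auscher and M.~Qafsaoui, Observations on $W^{1,p}$ estimates for divergence elliptic equations with VMO coefficients, \emph{Boll. Unione Mat. Ital. B} (8) 5 (2002), 487--509.
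\bibitem{ACR} R.~Avalos, A.~Cogo and A.~Royo Abrego, Conformal Green functions and Yamabe metrics of Sobolev regularity, arXiv:2507.01674.
\bibitem{BNS} G.~A.~Benavides, R.~H.~Nochetto and M.~Shakipov, $\LL^p$-based Sobolev theory on closed manifolds of minimal regularity: Scalar elliptic equations, arXiv:2603.02163.
\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.
\bibitem{BLMR} Y.~Bernard, T.~Lan, D.~Martino and T.~Rivi\`ere, The regularity of critical points to scale-invariant curvature energies in dimension 4, arXiv:2511.01765.
\bibitem{BDN} A.~Bonito, A.~Demlow and R.~H.~Nochetto, Finite element methods for the Laplace--Beltrami operator, \emph{Handb. Numer. Anal.} 21 (2020); arXiv:1906.02786.
\bibitem{DS} R.~A.~DeVore and R.~C.~Sharpley, Maximal functions measuring smoothness, \emph{Mem. Amer. Math. Soc.} 47 (1984), no.~293.
\bibitem{DF} G.~Di Fazio, $L^p$ estimates for divergence form elliptic equations with discontinuous coefficients, \emph{Boll. Unione Mat. Ital. A} (7) 10 (1996), 409--420.
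\bibitem{DM} F.~Duzaar and G.~Mingione, Gradient estimates via non-linear potentials, \emph{Amer. J. Math.} 133 (2011), 1093--1149.
\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{He} F.~H\'elein, \emph{Harmonic Maps, Conservation Laws and Moving Frames}, 2nd ed., Cambridge University Press, 2002.
\bibitem{HMT} M.~Holst, D.~Maxwell and G.~Tsogtgerel, A scaling approach to elliptic theory for geometrically-natural differential operators with Sobolev-type coefficients, preprint, 2023.
\bibitem{KS} S.~Kim and G.~Sakellaris, The Neumann Green function and scale invariant regularity estimates for elliptic equations with Neumann data in Lipschitz domains, arXiv:2302.00132.
\bibitem{Kr} N.~V.~Krylov, Parabolic and elliptic equations with VMO coefficients, \emph{Comm. Partial Differential Equations} 32 (2007), 453--475.
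\bibitem{MM} V.~Maz'ya and R.~McOwen, Gradient estimate for solutions of second-order elliptic equations, arXiv:2111.11479.
\bibitem{MS} V.~Maz'ya and T.~Shaposhnikova, \emph{Theory of Sobolev Multipliers}, Springer, 2009.
\bibitem{St} E.~M.~Stein, \emph{Harmonic Analysis}, Princeton University Press, 1993.
\bibitem{Tao} T.~Tao, Geometric renormalization of large energy wave maps, \emph{Journ\'ees \'Equations aux D\'eriv\'ees Partielles}, 2004.
\end{thebibliography}
\end{document}
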